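\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cat}{\mathbf{Cat}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Random bridges and simultaneous core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime $a$ and $b$, we place an $(a,b)$-core on an abacus with $a+b$ runners. The lowest holes of the runners trace out a closed walk with steps $+a$ and $-b$, and the variance of their positions is twice the size of the core plus a constant. Johnson's theorem, conjectured by Armstrong, that the average size of an $(a,b)$-core is $(a+b+1)(a-1)(b-1)/24$ then reduces to the variance formula for sampling without replacement. Anderson's count of $(a,b)$-cores is obtained along the way.
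\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of the formula for the average size of a simultaneous core partition.

The proof rests on a choice of modulus. Every $(a,b)$-core is also an $(a+b)$-core, and on the abacus with $a+b$ runners the set of $(a,b)$-cores is described by a sequence of two-way choices. Once this description is in hand, the average is a second moment of a random walk.

\subsection{Background: cores and their average size}

\subsubsection{Hooks and cores}
We write a partition as $\lambda_1\geq\lambda_2\geq\cdots$, padded with zeros, and write $|\lambda|=\sum\lambda_i$ for its size. Its diagram has $\lambda_i$ cells in row $i$ and $\lambda'_j$ cells in column $j$. The cell $(i,j)$ has \emph{hook length} $(\lambda_i-j)+(\lambda'_j-i)+1$.

\begin{definition}
A partition is an \emph{$n$-core} if none of its cells has hook length $n$. It is an \emph{$(a,b)$-core} if it is both an $a$-core and a $b$-core.
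\end{definition}

\subsubsection{Number and size}
Throughout, $a$ and $b$ are coprime positive integers. We prove the following two theorems.

\begin{theorem}[Anderson \cite{Anderson}]\label{thm:anderson}
The number of $(a,b)$-cores is the rational Catalan number $\Cat_{a,b}=\frac{1}{a+b}\binom{a+b}{a}$.
\end{theorem}

\begin{theorem}[Johnson \cite{Johnson}]\label{thm:armstrong}
The mean of $|\lambda|$ over all $(a,b)$-cores $\lambda$ is
\[
\frac{(a+b+1)(a-1)(b-1)}{24}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:armstrong} was conjectured by Armstrong \cite{AHJ}, and special cases were settled by Stanley and Zanello \cite{SZ} and by Aggarwal \cite{Aggarwal}. Johnson's proof uses weighted Ehrhart polynomials and their reciprocity. Wang \cite{Wang} replaced reciprocity by explicit summation in Johnson's coordinates.

The simplest earlier route we know, and the one closest to ours, is due to Even-Zohar \cite{EZ}. He encodes a core by a word in two letters $S,T$ and shows that its size is $(a^2-1)(b^2-1)/24$ minus half the number of subsequences $STST$ and $TSTS$. Theorem \ref{thm:armstrong} follows from this by the cycle lemma and linearity of expectation. His formula is proved by tracking subsequence counts through adjacent transpositions, and its base case is the Olsson--Stanton formula \cite{OS} for the size of the largest core. The proof below needs neither the subsequence counts nor the largest core.
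\end{remark}

\subsection{Overview of the proof}

\subsubsection{Why $a+b$ runners}
An $n$-core is determined by $n$ integers, the lowest holes on the runners of its abacus. Its size is half their variance, minus $(n^2-1)/24$ (Lemma \ref{lem:size}).

Johnson takes $n=a$. Being a $b$-core then bounds certain differences of these integers from one side, and the bounds cut out a simplex. We take $n=a+b$. Being an $a$-core now bounds each difference from above, being a $b$-core bounds it from below, and only the values $a$ and $-b$ survive (Lemma \ref{lem:bridge}). The $n$ integers are therefore the points of a closed walk with its steps in random order. Their expected variance is $ab(n+1)/12$, so the average size is
\[
\frac{ab(n+1)}{24}-\frac{n^2-1}{24}=\frac{(n+1)(a-1)(b-1)}{24}.
\]

\subsubsection{Sources of the ingredients}
The ingredients are known, and we reprove each of them. Lemma \ref{lem:size} is the quadratic size formula of Garvan, Kim and Stanton \cite{GKS}, in the centered form used in \cite{Johnson}. The walks of Lemma \ref{lem:bridge} are the cyclic rotations of Anderson's lattice paths. They occur in an argument of Colmez recorded by Beauville \cite[Proposition 4.3]{Beauville}, and their points are, up to a shift, the generators and cogenerators of \cite{GMV}.

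The link between the size of a core and the variance of its walk is also present in \cite{EZ}. There it takes the form of a relation with Watson's statistic $U^2$ \cite{Watson}, deduced from the subsequence formula and an identity of Persson \cite{Persson}. Our contribution is the observation that this link is just the classical size formula with modulus $a+b$, and the direct proof of Theorem \ref{thm:armstrong} that results.

\section{Abaci and holes}\label{sec:abacus}

Here we recall the standard facts about the abacus that we need; see also \cite{JK}. In this section $n$ is any positive integer.

\subsection{Beads and holes}

The \emph{beads} of $\lambda$ are the integers $\lambda_i-i$ for $i\geq1$. All other integers are \emph{holes}, and $H(\lambda)$ denotes the set of holes. For instance, $H(\emptyset)=\{0,1,2,\dots\}$. Call a subset of $\Z$ a \emph{hole set} if it is bounded below and contains all sufficiently large integers.

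\begin{lemma}\label{lem:holes}
\leavevmode
\begin{enumerate}
\item Every hole set equals $H(\lambda)+c$ for a unique partition $\lambda$ and a unique integer $c$.
\item A partition $\lambda$ is an $n$-core if and only if $H(\lambda)+n\subseteq H(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List the complement as $y_1>y_2>\cdots$. The sequence $y_i+i$ is weakly decreasing and eventually constant. We must take $c$ to be that constant and $\lambda_i=y_i+i-c$, and this choice works.

(2) Follow the boundary of the diagram from far south to far east. Give the label $s-r$ to the step that starts $r$ rows down and $s$ columns across, so that the labels run through $\Z$ in order. The north step at the end of row $i$ has label $\lambda_i-i$. Hence the holes are the labels $j-1-\lambda'_j$ of the east steps. The difference
\[
(\lambda_i-i)-(j-1-\lambda'_j)
\]
is the hook length of $(i,j)$ if this cell lies in $\lambda$, and is negative otherwise. So a hook of length $n$ exists exactly when some hole plus $n$ is a bead.
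\end{proof}

\subsection{Size as a variance}

The \emph{runners} of the $n$-abacus are the residue classes modulo $n$. For an $n$-core $\lambda$, let
\[
X_n(\lambda)=H(\lambda)\setminus\bigl(H(\lambda)+n\bigr).
\]
This set has $n$ elements, the lowest hole on each runner. We write $\Var X$ for the variance of a uniformly random element of a finite set $X$.

\begin{lemma}\label{lem:size}
For every $n$-core $\lambda$,
\[
\Var X_n(\lambda)=2|\lambda|+\frac{n^2-1}{12}.
\]
\end{lemma}

\begin{proof}
For an arbitrary partition $\lambda$, let $h$ be the indicator function of $H(\lambda)$ and consider the finite sum
\[
M_d(\lambda)=\sum_{x\in\Z}x^d\bigl(h(x)-h(x-n)\bigr).
\]
Adding a cell to $\lambda$ moves one bead from some $y$ to $y+1$. This changes $M_d$ by
\[
y^d-(y+1)^d-(y+n)^d+(y+n+1)^d,
\]
which is $0$ for $d=1$ and $2n$ for $d=2$. Thus $M_1(\lambda)=M_1(\emptyset)$ and $M_2(\lambda)=M_2(\emptyset)+2n|\lambda|$.

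When $\lambda$ is an $n$-core, $M_d(\lambda)$ is the sum of $x^d$ over $X_n(\lambda)$. So $X_n(\lambda)$ has the same mean as $X_n(\emptyset)=\{0,\dots,n-1\}$, and its mean square is larger by $2|\lambda|$. Finally, $\Var\{0,\dots,n-1\}=(n^2-1)/12$.
\end{proof}

\section{Simultaneous cores}\label{sec:simultaneous}

From now on $n=a+b$. A set closed under adding $a$ and adding $b$ is closed under adding $n$, so by Lemma \ref{lem:holes}(2) every $(a,b)$-core is an $n$-core.

\subsection{Marked \texorpdfstring{$(a,b)$}{(a,b)}-cores are bridges}

\begin{definition}
A \emph{marked core} is a pair $(\lambda,x)$, where $\lambda$ is an $(a,b)$-core and $x\in X_n(\lambda)$. A \emph{bridge} is a sequence $(x_0,\dots,x_n)$ with $x_0=x_n=0$ in which every step $x_{k+1}-x_k$ is $a$ or $-b$.
\end{definition}

\begin{lemma}\label{lem:bridge}
There is a bijection from marked cores to bridges under which
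\[
\{x_0,\dots,x_{n-1}\}=X_n(\lambda)-x.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:holes}, the map $(\lambda,x)\mapsto H=H(\lambda)-x$ identifies marked cores with the hole sets $H$ that are closed under adding $a$ and $b$ and in which the least multiple of $n$ is $0$.

Since $a$ is coprime to $n$, the numbers $0,a,\dots,(n-1)a$ represent each runner once. Hence the hole sets closed under adding $n$ are exactly the sets
\[
H=\bigcup_{k=0}^{n-1}\{x_k,\ x_k+n,\ x_k+2n,\dots\},\qquad x_k\equiv ka \pmod n,
\]
and $H$ determines the $x_k$. Put $x_n=x_0$. The condition on multiples of $n$ says that $x_0=0$.

Adding $a$ carries the runner of $x_k$ to the runner of $x_{k+1}$, and adding $b\equiv-a$ carries it back. So $H$ is closed under both additions if and only if $x_k+a\geq x_{k+1}$ and $x_{k+1}+b\geq x_k$ for $0\leq k<n$, that is,
\[
-b\leq x_{k+1}-x_k\leq a.
\]
The only integers in this range that are congruent to $a$ modulo $n$ are $a$ and $-b$, so the sequence is a bridge. Conversely, every bridge satisfies both the congruences and the inequalities.
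\end{proof}

\begin{example}
Take $(a,b)=(3,4)$ and $\lambda=3+1+1$. The holes are $-3,0,1$ and all integers from $3$ on, so $X_7(\lambda)=\{-3,0,1,3,5,6,9\}$. This set has variance $14=2\cdot5+4$, as Lemma \ref{lem:size} predicts. Marking $0$ gives the bridge below.
\begin{center}
\begin{tikzpicture}[xscale=1,yscale=.22]
\draw[gray] (0,0)--(7,0);
\draw[thick] (0,0)--(3,9)--(6,-3)--(7,0);
\foreach \k/\h in {0/0,1/3,2/6,3/9,4/5,5/1,6/-3,7/0}
  \node[circle,draw,fill=white,inner sep=0pt,minimum size=18pt] at (\k,\h) {\small $\h$};
\end{tikzpicture}
\end{center}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:anderson}]
A walk from $0$ with $u$ steps $a$ and $n-u$ steps $-b$ ends at $n(u-b)$. Bridges therefore correspond to the $\binom{n}{a}$ orderings of $b$ steps equal to $a$ and $a$ steps equal to $-b$. Each core has $n$ markings, so there are $\frac1n\binom{n}{a}$ cores.
\end{proof}

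\subsection{The average size}

The last ingredient is the usual variance computation for sampling without replacement.

\begin{lemma}\label{lem:moment}
For a uniformly random bridge and $0\leq k\leq n$,
\[
\E\,x_k^2=ab\,\frac{k(n-k)}{n-1}.
\]
\end{lemma}

\begin{proof}
The steps come in uniformly random order. So each step has mean square $(ba^2+ab^2)/n=ab$, and the product of the $i$th and $j$th steps has the same mean $\rho$ for all $i\neq j$. Expanding the square gives $\E\,x_k^2=kab+k(k-1)\rho$. Since $x_n=0$, the case $k=n$ forces $\rho=-ab/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:armstrong}]
Choose an $(a,b)$-core $\lambda$ uniformly, and then choose $x,x'\in X_n(\lambda)$ uniformly and independently. For fixed $\lambda$, the mean of $(x'-x)^2$ is $2\Var X_n(\lambda)$.

Every core has $n$ markings, so $(\lambda,x)$ is a uniform marked core. By Lemma \ref{lem:bridge} its bridge is uniform, and given the bridge, $x'-x$ is uniform among $x_0,\dots,x_{n-1}$. Lemma \ref{lem:moment} and the sum $\sum_{k=0}^{n-1}k(n-k)=(n^3-n)/6$ now give
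\[
2\,\E\Var X_n(\lambda)=\E(x'-x)^2=\frac1n\sum_{k=0}^{n-1}ab\,\frac{k(n-k)}{n-1}=\frac{ab(n+1)}{6}.
\]
By Lemma \ref{lem:size},
\[
24\,\E|\lambda|=ab(n+1)-(n^2-1)=(a+b+1)(a-1)(b-1).\qedhere
\]
\end{proof}

\end{document}
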